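# Completeness theorems for synthetic algebraic geometry and synthetic Stone duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic algebraic geometry describes the Zariski topos by three axioms. Synthetic Stone duality describes light condensed sets by four axioms, which were conjectured to be complete. We show that both systems prove every constructively valid set-level statement whose only quantifiers over types or subsets are outermost and universal. Both are incomplete for full higher-order logic, and in algebraic geometry one existential quantifier over subsets already gives a counterexample. Two further axioms and one rule restore completeness for all higher-order sentences, over local base rings. In particular we obtain complete axiomatizations, relative to classical mathematics, of light condensed sets and of the Zariski topos over an algebraically closed field.

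## 1. Introduction

Cherubini, Coquand and Hutzler [CCH] base algebraic geometry on three axioms about a ring: locality, duality and Zariski-local choice. Cherubini, Coquand, Geerligs and Moeneclaey [CCGM] give a parallel system for light condensed sets. They conjecture that it "is actually complete for the properties that are internally valid". The same question is basic for [CCH]: is anything lost when the topos is replaced by the axioms?

**Previous results.** Soundness is known. Coquand, Höfer and Sattler [CHS] construct higher models in a constructive metatheory, correcting the construction in [CCH]. Blechschmidt's general Nullstellensatz [B] derives properties of generic models in an infinitary setting, from an axiom that refers to the externally given geometric theory. Sterling and Ye [SY] extend duality to a definability principle for coherent theories. I know of no completeness theorem for the system of [CCH] or of [CCGM].

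By Gödel's theorem, no effective system proves everything true in these toposes. So "valid" must mean *provably valid*, or equivalently valid over every base topos. Alternatively, completeness must be taken relative to the truths of the base. We treat both readings.

**New results.**

- Theorem A proves completeness of both systems for *bounded* statements. Theorem A∞ is a semantic version for higher types and cohomology.
- Theorem B refutes unrestricted completeness for both systems, by explicit geometric sentences.
- Theorems C and C′ give extended systems that are complete for full higher-order logic.
- Corollary D turns a class of classical theorems into consequences of the three axioms of [CCH].

The pattern of Theorem A, that the axioms identify truth with forcing, comes from the elimination of choice sequences [KT] and its sheaf interpretation [HM]. We use the theory of local toposes [JM, AB]. The classifying topos of algebras over a generic model, formed internally, also appears in [SY].

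**Scope.** The results on provability concern set-level statements. I do not prove syntactic completeness for homotopy type theory (HoTT) with universes and general higher inductive types. Theorem A allows every base ring, whereas Theorem C requires a local one.

## 2. Setting and statements

A *topos* is an elementary topos with a natural numbers object. *Provable* means provable in intuitionistic higher-order arithmetic with dependent types. This is equivalent to being true in every topos that satisfies the hypotheses [LS, M]. In HoTT with propositional resizing the sets form a topos, so such proofs are also proofs there.

### Sites

We treat two cases together.

- **Zariski case.** A *base* is a topos $\mathcal S$ with a commutative ring $k$. An $A$-algebra is *admissible* if it is finitely presented. A *cover* of $A$ is a finite family isomorphic to $(A\to A[1/f_i])_i$, where $(f_1,\dots,f_n)=(1)$.
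- **Stone case.** A *base* is a topos $\mathcal S$ satisfying dependent choice (DC), with $k=2$. All algebras are Boolean. An $A$-algebra is *admissible* if it is countably presented. A *cover* of $A$ is a finite family of admissible $A$-algebras such that $A\to\prod_i A_i$ is injective.

The empty family covers the zero ring. Covers are faithfully flat and are closed under composition and base change. In the Stone case this holds because all modules over a Boolean ring are flat. A homomorphism of admissible $k$-algebras makes its target admissible over its source; in the Stone case this uses countable choice.

Admissible algebras are given by presentations, so the admissible $k$-algebras form an internal category $C(k)$. Let $\mathrm{Sh}_{\mathcal S}(k)$ be the topos of covariant functors on $C(k)$ that are sheaves for these covers. It is the Zariski topos of $k$, respectively the topos of light condensed sets over $\mathcal S$. We write $\mathcal O(A)=A$ for its generic ring, $yA=\mathrm{Hom}(A,-)$ for representables, $\Delta I$ for constant sheaves, and $\Vdash$ for forcing.

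### Axioms

Let $R$ be a ring in a topos $\mathcal E$, and put $\operatorname{Spec}A=\mathrm{Hom}_R(A,R)$. In the Stone case we require $R=2$ and DC. The remaining axioms concern all admissible $R$-algebras $A$.

- **(L)** For every cover $(A_i)$ of $A$, the maps $\operatorname{Spec}A_i\to\operatorname{Spec}A$ are jointly surjective.
- **(D)** The evaluation map $A\to R^{\operatorname{Spec}A}$ is bijective.
- **(LC)** Every surjection onto $\operatorname{Spec}A$ has sections over the members of some cover of $A$.

Axioms about arbitrary sets are understood with parameters, so they hold in every slice. We call $(\mathcal E,R)$ a *model*.

In the Zariski case (L) says that $R$ is local, and these are the axioms of [CCH] for sets. In the Stone case they are the axioms of [CCGM] for sets. To see this, replace a cover by its product, and note that by (D) a homomorphism is injective if it is surjective on spectra.

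### Bounded completeness

A statement is *bounded* if it is formed from $R$ and finitely many parameters using

$$\emptyset,\quad 1,\quad +,\quad \mathbb N,\quad \Sigma,\quad \Pi,\quad =,\quad \text{propositional truncation},\quad \text{quotients}.$$

The parameters are arbitrary families of sets and terms, and are read universally. Quantifiers over arbitrary function types are allowed. Power sets and universes are not.

Many of the central theorems of the subject are bounded. Examples from [CCH] are the closure of schemes under dependent sums, and the triviality of torsors under weakly quasi-coherent modules on affine schemes. (The type of open propositions is a quotient of the type of lists in $R$.)

**Theorem A.** *In both cases, a bounded statement is provable from the axioms if and only if it holds in $\mathrm{Sh}_{\mathcal S}(k)$ for every base $(\mathcal S,k)$.*

A *higher bounded* statement may also use homotopy types as parameters, identity types, all $n$-truncations and Eilenberg–MacLane types. It may therefore mention the cohomology groups of [CCH].

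**Theorem A∞.** *Let $\mathcal E$ be an ∞-topos with a 0-truncated ring $R$ satisfying the axioms, with (LC) for all types. If a higher bounded statement holds in the ∞-topos of sheaves on $C(R)$ over $\mathcal E$, then it holds in $\mathcal E$.*

Thus a higher bounded statement valid in the intended ∞-topos over every base holds in every ∞-topos satisfying the axioms.

### Incompleteness

A *probe* of a set $X$ is an admissible algebra $A$ with a map $\operatorname{Spec}A\to X$. The probes form a set $\mathrm{Pr}(X)$. A set $D$ is *thin* if for every probe $f:\operatorname{Spec}A\to D$ there are a cover $(A_i)$ and elements $d_i\in D$ such that $f$ has constant value $d_i$ on $\operatorname{Spec}A_i$. Consider the sentence

> $\mathrm{Gen}(X)$: there is a thin subset $D\subseteq\mathrm{Pr}(X)$ such that the images of the probes in $D$ cover $X$.

**Theorem B.** *$\mathrm{Gen}(X)$ holds for every object $X$ of every $\mathrm{Sh}_{\mathcal S}(k)$. The axioms do not prove $\mathrm{Gen}(R^{\mathbb N})$ in the Zariski case, or $\mathrm{Gen}(\mathcal P(2^{\mathbb N}))$ in the Stone case. This remains so in HoTT with univalent universes and resizing.*

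The sentence $\mathrm{Gen}(R^{\mathbb N})$ is one existential quantifier over subsets followed by a bounded formula. In this sense Theorem A is sharp.

### Full completeness

A base is *local* if $k$ satisfies (L) in $\mathcal S$. Then $\mathrm{Sh}_{\mathcal S}(k)$ has a canonical Lawvere–Tierney operator $\sharp$, constructed in Lemma 3. For a subsheaf $P\subseteq X$ it is given by

$$(\sharp P)(A)=\{x\in X(A): t_*x\in P(k)\text{ for every }t:A\to k\}.\tag{1}$$

The system $T^\sharp$ extends the axioms by a Lawvere–Tierney operator $\sharp:\Omega\to\Omega$ and by the following, for all sets $Y$ and subsets $Q\subseteq Y$.

- **(Probe)** If $\sharp(\operatorname{im}f\subseteq Q)$ for every probe $f$ of $Y$, then $\sharp(Q=Y)$.
- **(Point)** $\sharp\big(\text{there is a thin }D\subseteq Y\text{ with }\sharp(y\in D)\text{ for all }y\in Y\big)$.
- **(Rule)** If $\varphi$ is a sentence and $\sharp\varphi$ is a theorem, then $\varphi$ is a theorem.

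A *sentence* has no free variables. It may use power sets and $\sharp$ freely.

**Theorem C.** *In both cases, a higher-order sentence is provable in $T^\sharp$ if and only if it holds in $\mathrm{Sh}_{\mathcal S}(k)$ for every local base.*

Over a classical base no new symbol is needed. Let $T^{\mathrm{cl}}$ consist of the original axioms, (Probe) and (Point) with $\sharp=\neg\neg$, and excluded middle for sentences. Call a base *classical* if $\mathcal S$ is Boolean and, in the Zariski case, $k$ is an algebraically closed field.

**Theorem C′.** *A higher-order sentence is provable in $T^{\mathrm{cl}}$ if and only if it holds in $\mathrm{Sh}_{\mathcal S}(k)$ for every classical base.*

*For a fixed classical base $(\mathrm{Set},k)$, a sentence is true in $\mathrm{Sh}_{\mathrm{Set}}(k)$ if and only if it follows from $T^{\mathrm{cl}}$ and the true higher-order sentences about $(\mathbb N,k)$. The latter are interpreted in $\neg\neg$-sheaves, with $k$ read as the sheafification of $R$.*

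## 3. Preliminaries

We need soundness for larger sites as well as the usual ones, so we include the argument. For the constructive algebra see [LQ], and for internal sites see [J].

**Lemma 1.** *Consider either $C(k)$ over a base, or the category of all $k$-algebras in $\mathrm{Set}$ of cardinality at most an infinite $\kappa\ge|k|$. The sheaves for the above covers form a model with $R=\mathcal O$. In it, constant sheaves are thin.*

*Proof.* By faithfully flat descent, $A'\mapsto M\otimes_AA'$ is a sheaf for every $A$-module $M$. In particular $\mathcal O$ and the free $\mathcal O$-algebras have the expected sections. In the Stone case $\mathcal O=2$.

Hence an internal presentation at stage $A$ is, locally on $A$, a presentation of an admissible $A$-algebra $B$. It presents the sheaf $A'\mapsto B\otimes_AA'$, whose internal spectrum is $yB\to yA$. Internal covers of this algebra are locally covers of $B$, and conversely. In the Stone case this uses that injectivity is stable under base change.

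Axiom (L) holds because a cover of $B$ is jointly epimorphic onto $yB$. Both sides of (D) have sections $B\otimes_AA'$ at stage $A'$. An epimorphism onto $yB$ has sections over a cover of $B$, which gives (LC). A map $yB\to\Delta I$ is constant on the members of a cover, so $\Delta I$ is thin.

It remains to prove DC in the Stone case. Let $\rho$ be an entire relation on $X$ at stage $A_0$, and let $x_0\in X(A_0)$. Replace covers by their products and use DC in the base. We obtain admissible injections $A_0\to A_1\to\cdots$ and elements $x_n\in X(A_n)$ with $A_{n+1}\Vdash\rho(x_n,x_{n+1})$. The colimit is an admissible injective extension of $A_0$, hence a cover. Over it the $x_n$ form the required sequence. ∎

**Lemma 2.** *The following hold in every model.*

1. *Every map $\operatorname{Spec}B\to\operatorname{Spec}A$ comes from a unique homomorphism. If $\operatorname{Spec}A$ is empty, then $A=0$.*
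2. *The sets $\emptyset$, $2$ and $\mathbb N$ are thin.*
3. *Quotients of thin sets are thin.*

*Proof.* Part 1 follows from (D), and shows that $\emptyset$ is thin. Part 3 follows from (LC) and composition of covers.

Next we recall from [CCH, CCGM] why a map $f:\operatorname{Spec}A\to\mathbb N$ is bounded. In the Zariski case, (D) for $A[X]$ shows that $(t,x)\mapsto x^{f(t)}$ is a polynomial over $A$, say of degree at most $n$. By (D) for $R[X]$, and since $1\ne0$, we get $f(t)\le n$ for each $t$.

In the Stone case let $e_j\in A$ be the indicator function of $f=j$. The algebra $A/(e_0,e_1,\dots)$ has empty spectrum, so it is zero. Hence $e_0\vee\dots\vee e_n=1$ for some $n$.

In both cases the indicators $e_0,\dots,e_n$ are orthogonal idempotents with sum $1$. The algebras $A/(1-e_j)$ form a cover, and $f$ is constant on each member. The same argument applies to maps into $2$. ∎

**Lemma 3.** *Let $(\mathcal S,k)$ be a local base. The functor $\Gamma:\mathrm{Sh}_{\mathcal S}(k)\to\mathcal S$, $F\mapsto F(k)$, has a fully faithful right adjoint*

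$$(\nabla X)(A)=X^{\mathrm{Hom}_k(A,k)}.$$

*This functor preserves finite limits and dependent products. The associated Lawvere–Tierney operator is (1).*

*Proof.* The functor $\mathrm{Hom}_k(-,k)$ sends pushouts to pullbacks. By (L) it sends covers to jointly surjective families. Functions glue along such families, so $\nabla X$ is a sheaf.

A natural family $\theta_A:F(A)\times\mathrm{Hom}_k(A,k)\to X$ satisfies $\theta_A(x,t)=\theta_k(t_*x)$, and any map $\theta_k:F(k)\to X$ defines such a family. This gives the adjunction. Since $\Gamma\nabla X=X$, the functor $\nabla$ is fully faithful. The closure of $P\subseteq F$ is the pullback of $\nabla\Gamma P$ along $F\to\nabla\Gamma F$, which is (1).

As a right adjoint, $\nabla$ preserves finite limits. Given $f:X\to Y$, $W\to X$ and $F\to\nabla Y$, left exactness of $\Gamma$ gives

$$\begin{aligned}
\mathrm{Hom}_{\nabla Y}(F,\nabla\Pi_fW)
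&=\mathrm{Hom}_X(f^*\Gamma F,W)\\
&=\mathrm{Hom}_X(\Gamma((\nabla f)^*F),W)\\
&=\mathrm{Hom}_{\nabla X}((\nabla f)^*F,\nabla W).
\end{aligned}$$

So $\nabla\Pi_fW=\Pi_{\nabla f}\nabla W$. ∎

## 4. Bounded completeness

A model $(\mathcal E,R)$ is itself a local base, by (L). The other two axioms make it embed in its own sheaf topos, compatibly with every bounded construction.

**Proposition 4.** *For a model $(\mathcal E,R)$, the functor $\nabla:\mathcal E\to\mathrm{Sh}_{\mathcal E}(R)$ sends $R$ to $\mathcal O$. It preserves finite limits, dependent products, images, quotients, finite coproducts and $\mathbb N$.*

*Proof.* Finite limits and dependent products are covered by Lemma 3. Axiom (D) says that $\mathcal O\to\nabla R$ is an isomorphism of rings.

Let $Y\to X$ be surjective, and let $f\in(\nabla X)(A)$, that is, $f:\operatorname{Spec}A\to X$. By (LC), $f$ lifts to $Y$ over a cover of $A$. So $\nabla Y\to\nabla X$ is an epimorphism of sheaves. A left exact functor between toposes that preserves epimorphisms preserves images and quotients of equivalence relations.

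Let $I$ be $\emptyset$, $2$ or $\mathbb N$, and consider the canonical map $\Delta I\to\nabla I$. It is an epimorphism because $I$ is thin. Suppose that $i,j\in I$ define the same constant function on $\operatorname{Spec}A$. Equality in $I$ is decidable, so either $i=j$ or $\operatorname{Spec}A$ is empty. In the latter case $A=0$, which has the empty cover. So the map is also a monomorphism.

Thus $\nabla$ preserves $\emptyset$, $2$ and $\mathbb N$, with their structure maps. The fibres of $\nabla(X+Y)\to\nabla2=2$ are $\nabla X$ and $\nabla Y$, so it preserves binary coproducts. ∎

**Proof of Theorem A.** Provable statements are valid by Lemma 1.

Conversely, let $\varphi$ be bounded and valid over every base. Take a model $(\mathcal E,R)$ and an interpretation of the parameters in $\mathcal E$. Applying $\nabla$ gives an interpretation of the parameters in $\mathcal Z=\mathrm{Sh}_{\mathcal E}(R)$. By Proposition 4 and induction on the formation of $\varphi$,

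$$\nabla[\![\varphi]\!]_{\mathcal E}\cong[\![\varphi]\!]_{\mathcal Z}.$$

The right side is $1$ by hypothesis. Applying $\Gamma$ gives $[\![\varphi]\!]_{\mathcal E}=1$. So $\varphi$ holds in every model and is provable. ∎

In particular, for a bounded sentence $\varphi$, the axioms prove $\varphi\leftrightarrow(R\Vdash\varphi)$.

**Proof of Theorem A∞.** The $\mathcal E$-valued presheaves on an internal category form an ∞-topos, with the usual Yoneda lemma and Kan extension formulas [MW]. The sheaf ∞-topos is its left exact localization at the covering sieves.

Evaluation $\Gamma$ at $R$ preserves limits and colimits of presheaves. By (L) it inverts covering sieves. So it descends to a left exact left adjoint on sheaves, whose right adjoint is again $(\nabla X)(A)=X^{\operatorname{Spec}A}$.

The computation in Lemma 3, with mapping spaces, shows that $\nabla$ is fully faithful and preserves finite limits and dependent products. If $Y\to X$ is an effective epimorphism, (LC) shows that $\nabla Y\to\nabla X$ is locally surjective, hence an effective epimorphism. The arguments of Proposition 4 for $R$, $\mathbb N$, coproducts and set quotients are unchanged.

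A map is $n$-truncated exactly when its diagonal is $(n-1)$-truncated. It is $n$-connected exactly when it is an effective epimorphism with $(n-1)$-connected diagonal [L, §§5.5.6, 6.5.1]. By induction $\nabla$ preserves both classes, and hence $n$-truncation in every slice.

For $n\ge1$, the type $K(G,n)$ is characterized as the pointed, $(n-1)$-connected, $n$-truncated type with $n$-th loop group $G$. So it is preserved too. Variable $n$ is covered, since $\mathbb N$ is the coproduct of its numerals in both ∞-toposes. We conclude as in Theorem A. ∎

## 5. Incompleteness

**Proof of Theorem B.** Let $X\in\mathrm{Sh}_{\mathcal S}(k)$ and $I=\sum_{A\in C(k)}X(A)$. Each $(A,x)\in I$ gives a global probe $yA\to X$, so there is a map $\Delta I\to\mathrm{Pr}(X)$. Its image $D$ is thin by Lemmas 1 and 2. Any $x\in X(A)$ is the value of the probe $(A,x)$ at the point $\mathrm{id}_A$. Thus $\mathrm{Gen}(X)$ holds.

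For the counterexamples we use the large sites of Lemma 1. In both, every cover of the ground algebra $k$ has a member with a retraction to $k$. So true existential statements with global parameters have global witnesses. In particular, $\mathrm{Gen}(X)$ would give a thin subsheaf $D\subseteq\mathrm{Pr}(X)$ whose probes cover $X$. Thinness then gives:

> $(*)$ For an admissible $k$-algebra $B$, each element of $D(B)$ agrees, on the members of some cover, with elements of $D(k)$.

*Zariski case.* Use the site of countable $\mathbb Q$-algebras and $X=R^{\mathbb N}$, so that $X(A)=A^{\mathbb N}$. Consider the sequence $(t_i)$ at the stage $A=\mathbb Q[t_1,t_2,\dots]$. There are a nonzero $g\in A$, a probe $d\in D(A[1/g])$, and a point of its domain over $A[1/g]$ that $d$ sends to $(t_i)$.

Say $g$ involves only $t_1,\dots,t_r$. For $m\ge r$, set $t_i=0$ for $i>m$. This restricts $d$ to an element $d_m\in D(A_m)$, where $A_m=\mathbb Q[t_1,\dots,t_m][1/g]$.

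By $(*)$, $d_m$ is locally constant. Any two nonempty opens of affine space share a rational point, so $d_m$ is constant. Since $d_m$ restricts to $d_r$, its value does not depend on $m$.

This value is a global probe. It consists of a finitely presented $\mathbb Q$-algebra $B$ and a sequence $(b_i)$ in $B$. For every $m\ge r$, the chosen point gives a homomorphism $B\to A_m$ with $b_i\mapsto t_i$ for $i\le m$. Its image has transcendence degree $m$. This is impossible once $m$ exceeds the number of generators of $B$.

*Stone case.* Let $K$ be Cantor space and $I$ the set of all its subsets. Use the site of Boolean algebras of cardinality at most $|I|$, viewed as profinite sets. Then $2^{\mathbb N}$ is represented by $K$. Put $X=\mathcal P(2^{\mathbb N})$.

Let $L=I\cup\{\infty\}$ be the one-point compactification of the discrete set $I$. The maps into $L\times K$ with image in $\{(i,c):i\in I,\ c\in i\}$ form a subsheaf. This is an element $x\in X(L)$. Its restrictions $x_i$ to the points $i\in I$ are pairwise distinct, since the set of points of $x_i$ is $i$.

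Over some cover $L'\to L$, the element $x$ is the value of a probe $d\in D(L')$ at a point of its domain. The cover is countably presented, so its presentation mentions only countably many clopen subsets of $L$. It is therefore pulled back along a map $L\to J\cup\{\infty\}$ that collapses $I\setminus J$ to $\infty$, for some countable $J\subseteq I$.

Over $L_0=(I\setminus J)\cup\{\infty\}$ the cover is thus a product with a nonempty fibre, so it has a continuous section. Restrict $d$ and the point along this section.

We claim that $d_i=d_\infty$ for all but finitely many $i\in L_0$. Otherwise choose distinct $i_1,i_2,\dots$ with $d_{i_n}\ne d_\infty$. The closed subspace $T=\{i_1,i_2,\dots,\infty\}$ has a countable Boolean algebra. By $(*)$, $d$ is constant on the members of a finite cover of $T$. One member has infinite closed image, which contains $\infty$ and some $i_n$. This is a contradiction.

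So $2^{2^{\aleph_0}}$ distinct elements $x_i$ are values of the single probe $d_\infty$. Its domain has at most $2^{\aleph_0}$ points, which is absurd.

*HoTT.* Sheaves of spaces on the same sites interpret HoTT with univalent universes and resizing, under the usual assumption of enough inaccessible cardinals [Sh]. Their sets are the sheaves considered above. The proofs of (LC) and DC in Lemma 1 use only that surjections have local sections, so they apply to arbitrary types and to towers of surjections. These ∞-toposes therefore satisfy the full axioms of [CCH] and [CCGM] respectively, and the two sentences fail in them. ∎

Both countermodels satisfy every true sentence of first-order arithmetic. The failure is therefore unrelated to Gödel's theorem.

## 6. Full higher-order completeness

### Soundness

Let $(\mathcal S,k)$ be local. By (1), $k\Vdash\sharp\psi$ if and only if $k\Vdash\psi$. Since $yk=1$, this validates (Rule).

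Also by (1), a closed subsheaf of $W$ that contains $W(k)$ is all of $W$. So a statement $\forall w\,(H(w)\to\sharp G(w))$ holds provided that $k\Vdash H(w)$ implies $k\Vdash G(w)$ for every global $w$. We may therefore check both new axioms for sheaves $Q\subseteq Y$ at stage $k$.

For (Probe), each element of $Y(A)$ is a global probe $yA\to Y$. The hypothesis makes it factor through $Q$, so $Q=Y$.

For (Point), let $D$ be the image of $\Delta(Y(k))\to Y$. It is thin by Lemmas 1 and 2. It contains $Y(k)$, so $\sharp D=Y$.

### Reconstructing a base

Recall that a functor between toposes is *logical* if it preserves finite limits and power objects. It then preserves the interpretation of all higher-order sentences.

**Theorem 5.** *Let $(\mathcal E,R)$ be a model with an operator $\sharp$ satisfying (Probe) and (Point). Let $a:\mathcal E\to\mathcal S$ be sheafification for $\sharp$, and put $k=aR$. Then $(\mathcal S,k)$ is a local base, and there is a logical functor*

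$$\Phi:\mathcal E\to\mathrm{Sh}_{\mathcal S}(k)$$

*that sends $R$ to $\mathcal O$, sends $\sharp$ to the canonical operator, and satisfies $\Gamma\Phi=a$.*

We argue inside $\mathcal E$, using the following standard facts [J, A4.4; RSS].

- The functor $a$ is an inverse image functor. Write $\eta:X\to aX$ for its unit. The fibre of $a(\sum_cX_c)$ over $\eta c$ is $aX_c$.
- A map $h$ from $X$ to a sheaf $Z$ induces $aX\cong Z$ exactly when it is $\sharp$-injective and $\sharp$-surjective. This means that $hx=hx'$ implies $\sharp(x=x')$, and that $\forall z\,\sharp\exists x\,(hx=z)$.
- Subobjects of $aX$ in $\mathcal S$ correspond to closed subsets of $X$. Existence in $\mathcal S$ is $\sharp\exists$.
- To prove a closed proposition, we may remove $\sharp$ from a hypothesis, and may assume that a given element of $aX$ has the form $\eta x$.

*Proof.*

**Step 1: a shift principle.** For thin $D$ and $Q\subseteq D$,

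$$\big(\forall d\in D\ \ \sharp(d\in Q)\big)\ \longrightarrow\ \sharp(Q=D).\tag{2}$$

Indeed, by thinness and (L), any probe $f$ of $D$ takes its values among finitely many elements $d_1,\dots,d_n$. Since $\sharp$ preserves finite conjunctions, $\sharp(\operatorname{im}f\subseteq Q)$. Now apply (Probe). By Lemma 2, (2) applies to $D=\mathbb N$.

**Step 2: in the Stone case, $\mathcal S$ satisfies DC and $a$ preserves countable powers.** Let $X$ be a sheaf, let $x_0\in X$, and let $\rho$ be a closed relation with $\forall x\,\sharp\exists x'\rho(x,x')$. We must show that a $\rho$-sequence starting at $x_0$ $\sharp$-exists.

By (Point) we may take a thin dense subset $D\subseteq X$ and assume $x_0\in D$. Then $\forall d\in D\ \sharp\exists d'\in D\ \rho(d,d')$. By (2) we may assume that $\rho$ is entire on $D$. DC in $\mathcal E$ gives the sequence.

For any $X$, consider $X^{\mathbb N}\to(aX)^{\mathbb N}$. It is $\sharp$-injective by (2) for $\mathbb N$. It is $\sharp$-surjective by (2) and countable choice. Hence $a(X^{\mathbb N})=(aX)^{\mathbb N}=(aX)^{a\mathbb N}$.

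**Step 3: the site $C(k)$ of $\mathcal S$ is $aC(R)$, and its object of covers is the sheafification of the object of covers in $\mathcal E$.**

In the Zariski case, presentations, presented algebras, homomorphisms and covers are built from $R$ by finite lists, finite limits, images and quotients. An inverse image functor preserves these constructions.

In the Stone case, the presentations form the set $F^{\mathbb N}$, where $F$ is the free Boolean algebra on $\mathbb N$. Sets of homomorphisms are equalizers of maps between countable powers. Both are preserved by Step 2. The presented algebras are preserved as before.

For Stone covers, let $N$ be the kernel of a map $g:A\to\prod_iA_i$. By countable choice, lift $g$ to the free algebras. The condition $g(b)=0$ then says that a decidable condition holds for some natural number. So $N$ is enumerated by $\mathbb N$. Now $ag$ is injective if and only if $\forall b\in N\ \sharp(b=0)$. By (2) for $\mathbb N$, this is equivalent to $\sharp(N=0)$, as required.

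In both cases the $k$-points of $\eta A$ form $a(\operatorname{Spec}A)$. Since $a$ preserves finite jointly surjective families, $(\mathcal S,k)$ is a local base.

**Step 4: definition of $\Phi$.** Apply $a$ to the internal diagram $\nabla X$ on $C(R)$. The result is a diagram $\Phi X$ on $C(k)$ with

$$(\Phi X)(\eta A)=a\big(X^{\operatorname{Spec}A}\big).$$

The sheaf condition for a cover says that

$$F(A)\to\prod_iF(A_i)\rightrightarrows\prod_{i,j}F(A_i\otimes_AA_j)$$

is an equalizer. It holds for $\nabla X$. By Step 3 it suffices to check it for $\Phi X$ on covers coming from $\mathcal E$. There it follows because $a$ preserves tensor products, equalizers and products indexed by $\{1,\dots,n\}$.

So $\Phi$ takes values in sheaves. It is left exact, and $\Gamma\Phi=a$. By (D) and Lemma 2, $\Phi R=\mathcal O$ and $\Phi(\operatorname{Spec}A)=y(\eta A)$.

**Step 5: $\Phi$ preserves power objects.** It suffices to check that the comparison map $\Phi(\mathcal PX)\to\mathcal P(\Phi X)$ is bijective at each stage $\eta A$. Put $Y=\operatorname{Spec}A\times X$. At that stage the source is $a(\mathcal PY)$. The target is the set of subsheaves of $y(\eta A)\times\Phi X=\Phi Y$.

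By Step 3, a subsheaf of $\Phi Y$ is a closed subset $\sigma\subseteq\mathrm{Pr}(Y)$ with two properties:

1. It is stable under precomposition with maps of spectra.
2. It contains a probe whenever it contains the restrictions of that probe to a cover.

The comparison map is induced by

$$P\longmapsto\sigma_P=\{f\in\mathrm{Pr}(Y):\sharp(\operatorname{im}f\subseteq P)\}.$$

*It is $\sharp$-injective.* Suppose $\sigma_P=\sigma_Q$. Every probe of $P$ lies in $\sigma_Q$. So (Probe), applied to $P\cap Q\subseteq P$, gives $\sharp(P\subseteq Q)$. By symmetry, $\sharp(P=Q)$.

*It is $\sharp$-surjective.* Given $\sigma$, apply (Point) to the set $\sigma$ itself. We may take a thin dense subset $D\subseteq\sigma$. Put

$$P=\bigcup_{f\in D}\operatorname{im}f.$$

If $f\in\sigma$, then $\sharp(f\in D)$, so $f\in\sigma_P$.

Conversely, let $g:\operatorname{Spec}B\to Y$ lie in $\sigma_P$. Since $\sigma$ is closed, we may assume $\operatorname{im}g\subseteq P$. So for every $t\in\operatorname{Spec}B$ there are a probe $d\in D$ and a point $u$ of its domain with $d(u)=g(t)$. By (LC), over a cover $(B_i)$ we can choose $d$ and $u$ as functions of $t$.

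Since $D$ is thin, after refining the cover, $d$ has a constant value $f_i:\operatorname{Spec}A_i\to Y$ on $\operatorname{Spec}B_i$, with $f_i\in D$. Then $u$ is a map $\operatorname{Spec}B_i\to\operatorname{Spec}A_i$, and the restriction of $g$ is $f_i\circ u$. This lies in $\sigma$ by property 1. So $g\in\sigma$ by property 2. Thus $\sigma=\sigma_P$, and $\Phi$ is logical.

**Step 6: $\Phi$ preserves the operator.** An operator is determined by the subobject $J=\{p\in\Omega:\sharp p\}$. At stage $\eta A$, the element of $\Phi\Omega$ given by $P\subseteq\operatorname{Spec}A$ lies in $\Phi J$ if and only if $\forall t\ \sharp(t\in P)$. This says that the sieve $\sigma_P$ contains every $k$-point of $\eta A$. By (1), that is the defining condition for the canonical operator. ∎

**Proof of Theorem C.** Soundness was shown above. Suppose that $\varphi$ holds over every local base, and let $(\mathcal E,R,\sharp)$ satisfy the axioms of $T^\sharp$. By Theorem 5, $\Phi[\![\varphi]\!]=1$. Applying $\Gamma$ gives $a[\![\varphi]\!]=1$, so $\sharp\varphi$ holds in $\mathcal E$. Hence the axioms prove $\sharp\varphi$, and one use of (Rule) gives $\varphi$. ∎

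The proof of Theorem A used only local bases. So $T^\sharp$ is conservative over the original axioms for bounded sentences.

**Proof of Theorem C′.** Over a classical base every nonzero admissible algebra has a $k$-point. This is the Nullstellensatz, or the ultrafilter theorem for countable Boolean algebras, and neither needs choice. Base change of a cover along a point now shows that the base is local.

It also follows that a sheaf with no sections at $k$ is initial. So for $P\subseteq X$, an element $x\in X(A)$ lies in $\neg P$ exactly when no $k$-point of $A$ sends it into $P(k)$. Applying this twice shows that $\neg\neg$ is the operator (1). Thus (Probe) and (Point) hold for $\neg\neg$. Excluded middle for a sentence $\psi$ follows by applying (Rule) to $\psi\vee\neg\psi$. This proves soundness.

Conversely, let $\mathcal E$ satisfy $T^{\mathrm{cl}}$, and apply Theorem 5 with $\sharp=\neg\neg$. The topos $\mathcal S$ is Boolean. In the Zariski case, apply Lemma 2(1) to $R/(x)$ and to $R[X]/(p)$. This shows that nonzero elements of $R$ are invertible, and that every monic $p$ of positive degree has a root up to double negation. So $aR$ is an algebraically closed field.

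The reconstructed base is therefore classical. A sentence $\varphi$ valid over all classical bases thus satisfies $\mathcal E\models\neg\neg\varphi$, and hence $\mathcal E\models\varphi$.

For the second assertion, the additional axioms hold in $\mathrm{Sh}_{\mathrm{Set}}(k)$, because its $\neg\neg$-sheaves are $\mathrm{Set}$ and $\Gamma\mathcal O=k$. If $\varphi$ is true there, then "$k\Vdash\varphi$" is a true higher-order sentence about $(\mathbb N,k)$. In any model of the enlarged theory this sentence holds in the reconstructed base. Theorem 5 then gives $\neg\neg\varphi$, and hence $\varphi$. ∎

## 7. Transfer of classical theorems

We return to the three original axioms in the Zariski case. Let variables range over natural numbers and finite lists in $R$. These encode polynomials, presentations and polynomial maps.

A *positive* formula is built from primitive recursive relations and polynomial equations using $\wedge$, $\vee$, $\exists$, bounded number quantifiers, and quantifiers $\forall y\in\operatorname{Spec}B$. Here $B$ is a finite presentation given by the variables.

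**Corollary D.** *Let $\gamma$ and $\delta$ be positive. Suppose classical higher-order arithmetic proves that $\forall x\,(\gamma(x)\to\delta(x))$ holds in the Zariski topos of $\mathbb Z$. Then the three axioms of [CCH] prove this sentence.*

*Proof.* For each positive $\gamma$ there is a primitive recursive family $E_c$ of finite systems of integer polynomials such that, constructively and for every ring $A$,

$$A\Vdash\gamma(x)\iff\exists c\in\mathbb N\ \ \exists\text{ a list }b\text{ in }A\ \ \ E_c(x,b)=0.\tag{3}$$

We suppress the dependence of $E_c$ on number arguments and list lengths.

This follows by induction on $\gamma$. Conjunctions and bounded number quantifiers concatenate systems. The formula $\forall y\in\operatorname{Spec}B\ \theta(y)$ is forced at $A$ exactly when $\theta$ of the generic point is forced at $B$. Disjunctions and existential quantifiers are witnessed over finitely many algebras $A[1/f_i]$, together with an identity $\sum u_if_i=1$.

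In these last cases the induction hypothesis gives equations in finitely presented $A$-algebras. Each is witnessed by an ideal membership identity. Record the degree bounds in $c$ and compare coefficients to obtain (3).

Let $\pi$ be the assertion that, for all number arguments, all lengths and all $c$,

$$\mathbb Z[x,b]/(E_c)\Vdash\delta(x).$$

By (3) for $\delta$, this is a $\Pi^0_2$ sentence. By hypothesis it is classically provable. Classical higher-order arithmetic is $\Pi^0_2$-conservative over intuitionistic higher-order arithmetic [F], so $\pi$ holds in every topos.

If $A\Vdash\gamma(x)$, then (3) gives a homomorphism $\mathbb Z[x,b]/(E_c)\to A$. It carries a witness for $\delta(x)$ to one in $A$. Thus the sentence holds over every base. It is bounded, so Theorem A applies. ∎

**Example.** *The three axioms prove that every injective map from an affine scheme to itself is bijective.*

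By (D) such a map $f$ is polynomial. Injectivity is positive, since it quantifies over the affine scheme $\{(x,x'):f(x)=f(x')\}$. Surjectivity is positive as well. Over $\mathbb Z$, the implication says that a monomorphic endomorphism of an affine scheme of finite type over a finitely generated ring is an automorphism. This is [EGA, 17.9.6], whose proof in this case counts points over finite rings and can be carried out in classical higher-order arithmetic.
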